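\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{notat}{Notation}

\newcommand\af{\mathbb{A}}
\newcommand\pp{\mathbb{P}}
\newcommand\z{\mathbb{Z}}
\newcommand\q{\mathbb{Q}}
\newcommand\ff{\mathbb{F}}
\newcommand\cc{\mathcal{C}}
\newcommand\ct{\mathcal{T}}
\newcommand\cs{\mathcal{S}}
\newcommand\gf{\mathfrak{F}}
\newcommand\gd{\mathfrak{D}}
\newcommand\gm{\mathfrak{m}}
\newcommand\br[1]{\langle #1\rangle}
\DeclareMathOperator\spe{Spec}
\DeclareMathOperator\map{map}
\DeclareMathOperator\fib{fib}
\DeclareMathOperator\Sh{Sh}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\Sm{Sm}
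\DeclareMathOperator\MS{MS}
\DeclareMathOperator\dlog{dlog}

\begin{document}

\title{Split coniveau towers and Gersten weight structures without homotopy invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the coniveau tower of an essentially smooth affine semi-local scheme over any field splits, for every cohomology theory that satisfies Nisnevich excision and the projective line axiom of Colliot-Th\'el\`ene, Hoobler and Kahn. So the Cousin complex is contractible, and the cohomology of the scheme is a direct summand of that of its generic points. The same holds for henselizations and, for theories with formal excision, for power series rings. There is also a version in mixed characteristic.

We construct a homotopy $t$-structure on the non-$\af^1$-invariant motivic spectra of Annala, Hoyois and Iwasa over any field, and a Gersten weight structure on a category of pro-objects. It follows that coniveau spectral sequences are motivically functorial in this setting.

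The natural extension to all regular local rings containing a field is false: $K_2(R)$ need not be a direct summand of $K_2(\operatorname{Frac}R)$, even when $R$ is a local ring of a regular algebraic surface or an excellent henselian discrete valuation ring.
\end{abstract}

\tableofcontents

\section*{Introduction}

The base field $k$ of this paper is arbitrary.

Let $S$ be a semi-localization of a smooth affine $k$-variety. The theorems of Quillen, Bloch--Ogus and Gabber say that the Cousin complex of $S$ is exact for many cohomology theories. In \cite{chk} this was deduced from excision and one property of the projective line, and the complex was shown to be universally exact (following Grayson \cite{gr}). Bondarko \cite{b10} discovered that the complex is {\it split} exact if $k$ is countable and perfect and the theory factors through Voevodsky's motives. He obtained this, together with the motivic functoriality of coniveau spectral sequences, from a {\it Gersten weight structure}. The strongest results of this kind known to us are those of \cite{b18}. They cover all $\af^1$-invariant theories over a perfect field (which is assumed infinite for the semi-local statement in this generality).

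Our goal is to remove homotopy invariance and the conditions on $k$, and to find out how far one can go beyond essentially smooth schemes. We prove the following.

(i) The coniveau tower of $S$ splits for every {\it deflatable} theory (Definition \ref{ddefl}) over every field. The same is true for henselian and strictly henselian local schemes of smooth varieties (Theorem \ref{tsm}). The theory may take values in any presentable stable $\infty$-category. Examples are all localizing invariants and all theories represented in the category $\MS_k$ of motivic spectra of \cite{ahi}.

(ii) For theories with formal excision the tower splits for $k[[x_1,\dots,x_n]]$ and all its semi-localizations (Theorem \ref{tpow}). In particular, Quillen's Gersten resolution of $K_*(k[[x_1,\dots,x_n]])$ is split exact. Over a Dedekind base in (i), or a complete local base in (ii), the tower splits from the step equal to the dimension of the base onwards. This bound is optimal.

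(iii) The analogue of Morel's stable connectivity theorem holds in $\MS_k$ (Theorem \ref{thom}). There is a Gersten weight structure on a category containing the compact objects of $\MS_k$, and coniveau spectral sequences are $\MS_k$-functorial from $E_2$ on (Theorem \ref{tger}).

(iv) The Gersten complex in $K$-theory is exact for every regular local ring containing a field \cite{pa03}, so one would like it to be split in this generality. This is false already for $K_2$ (Theorems \ref{tsurf} and \ref{tdvr}). In (i) one cannot replace `smooth' by `regular', and in (ii) one cannot replace `complete' by `excellent henselian'.

Let us describe the method. The classical proofs show that each step $F^{p+1}\to F^p$ of the coniveau tower is a filtered colimit of null maps. The difficulty is that the null-homotopies are unrelated to each other. The idea of overcoming this by weights in a category of pro-objects is Bondarko's. His argument needs a homotopy $t$-structure, and this is where the theorems of Voevodsky and Morel, hence homotopy invariance, enter. We use instead the perverse $t$-structure on Zariski sheaves given by codimension (cf. \cite{ga}, \cite{dfj}). Our main observation (Proposition \ref{ptr}) is that the null-homotopies provided by a presentation lemma pass to the truncations for this $t$-structure, for formal reasons. So sheaves equipped with such null-homotopies form a category in which the weight argument can be run.

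For the geometry we rely on the presentation lemmas of \v{C}esnavi\v{c}ius and Fedorov \cite{ce}, \cite{cf}. Their treatment of finite residue fields goes back to Panin, who proved the exactness of semi-local Cousin complexes for $\af^1$-invariant theories over finite fields \cite{pa19}. Connectivity theorems in the style of \cite{mo} were proved for other non-$\af^1$-invariant categories in \cite{ay}, \cite{bm} and \cite{ma}; our argument for $\MS_k$ is different.

The paper is arranged as follows. In \S\ref{s1} we recall coniveau towers and the Cousin $t$-structure. In \S\ref{s2} we prove an abstract splitting theorem, and in \S\ref{s3} we deduce (i) and (ii). Assertion (iii) is proved in \S\ref{s4}. The counterexamples are in \S\ref{s5}, which can be read on its own.

\begin{notat}
All schemes are noetherian of finite Krull dimension. For $x\in X$ we put $c(x)=\dim\mathcal{O}_{X,x}$, and $X^{\ge p}=\{x:c(x)\ge p\}$. A subset of $X$ is {\it pro-open} if it is stable under generization. $\Sm_B$ is the category of smooth separated $B$-schemes of finite type.

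$\cc$ is a presentable stable $\infty$-category, $\Sp$ is the $\infty$-category of spectra, and $\map$ denotes mapping spectra. We index $t$-structures homologically. Thus for a spectrum $A$ we write $A\ge n$ (resp. $A\le n$) if $\pi_iA=0$ for $i<n$ (resp. $i>n$). A functor is right $t$-exact if it preserves objects $\ge0$.
\end{notat}

\section{Some preliminaries on supports and $t$-structures}\label{s1}

The material of this section is essentially standard. In \S\ref{s11} we fix notation for cohomology with supports, and in \S\ref{s12} we describe the $t$-structure that we need.

\subsection{Coniveau towers: reminder}\label{s11}

Let $\Sh(X,\cc)$ be the category of $\cc$-valued presheaves on the open subsets of $X$ that vanish on $\varnothing$ and have the Mayer--Vietoris property. Its limits and colimits are computed sectionwise. We put $\Sh(X)=\Sh(X,\Sp)$.

For a closed $Z$ let $E_Z(U)=\fib(E(U)\to E(U\setminus Z))$. We call $Q\subset X$ {\it convex} if $Q=\Theta\setminus\Theta'$ for subsets $\Theta'\subset\Theta$ stable under specialization. We then put
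$$E\br{Q}=\operatorname{Cone}\Big(\varinjlim_{Z\subset\Theta'}E_Z(X)\to\varinjlim_{Z\subset\Theta}E_Z(X)\Big).$$
By Mayer--Vietoris this depends only on $Q$. We have $E\br{Z\cap U}=E_Z(U)$, and $E\br{S}=\varinjlim_{U\supset S}E(U)$ for a pro-open $S$. The object $E_x=E\br{\{x\}}$ is the {\it costalk} of $E$ at $x$. For $f:X\to V$ and a convex $Q\subset V$ we have $(f_*E)\br{Q}=E\br{f^{-1}Q}$.

If $Q'\subset Q$ is stable under specialization inside $Q$, there is a distinguished triangle $E\br{Q'}\to E\br{Q}\to E\br{Q\setminus Q'}$. So the objects $F^pE\br{Q}=E\br{Q\cap X^{\ge p}}$ form a finite filtration of $E\br{Q}$, the {\it coniveau tower}. Its factors are
\begin{equation}\label{egr}
\operatorname{gr}^pE\br{Q}\cong\bigoplus_{x\in Q,\ c(x)=p}E_x;
\end{equation}
cf. \S1 of \cite{chk}. The {\it Cousin complex} of a pro-open $S$ is the resulting complex
$$0\to E\br{S}\to\operatorname{gr}^0E\br{S}\to\operatorname{gr}^1E\br{S}[1]\to\operatorname{gr}^2E\br{S}[2]\to\dots$$
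in the homotopy category of $\cc$.

We say that the tower {\it splits from step $e$} if $F^{p+1}E\br{S}\to F^pE\br{S}$ is null-homotopic for all $p\ge e$. If this holds for $e=0$, we say that it {\it splits}. In that case $\operatorname{gr}^p\cong F^p\oplus F^{p+1}[1]$ for all $p$, and the Cousin complex is contractible. It then stays contractible after applying any additive functor.

\subsection{The Cousin $t$-structure}\label{s12}

For $y\in X$ let $\delta_y\in\Sh(X)$ be the sheaf whose value at $U$ is the sphere $\mathbb{S}[-c(y)]$ if $y\in U$, and is $0$ otherwise. Up to this shift it is the cone of the map of representable presheaves given by $X\setminus\overline{y}\subset X$. Hence $\map(\delta_y,E)=E\br{\overline y}[c(y)]$.

\begin{pr}\label{pcou}
There is a $t$-structure on $\Sh(X)$ such that $E\ge0$ (resp. $E\le0$) if and only if $E_x\ge-c(x)$ (resp. $E_x\le-c(x)$) for all $x$. We have $\delta_y\ge0$.
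\end{pr}
\begin{proof}
Take the $t$-structure whose non-negative part is generated by the $\delta_y$ under colimits and extensions (Proposition 1.4.4.11 of \cite{ha}). Then $E\le0$ means that $E\br{\overline y}\le-c(y)$ for all $y$. By (\ref{egr}) this follows from the bounds on costalks. The converse follows by descending induction on $c(y)$ from the triangle $E\br{\overline y}\to E_y\to E\br{\overline y\setminus y}[1]$.

The only non-zero costalk of $\delta_y$ is $\mathbb{S}[-c(y)]$ at $y$, and costalks commute with colimits. So the functors $E\mapsto E_x[c(x)]$ are $t$-exact. They are jointly conservative by (\ref{egr}), hence they also detect the condition $E\ge0$.
\end{proof}

We call this the {\it Cousin $t$-structure}. It is the only $t$-structure on $\Sh(X)$ used before \S\ref{s4}.

\section{Weights of functors; an abstract splitting theorem}\label{s2}

In \S\ref{s21} we isolate the weight argument of \cite{b10} and \cite{b18} in a form that involves no motives. In \S\ref{s22} we construct a category to which it applies. The splitting theorem is proved in \S\ref{s23}.

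\subsection{Projective functors}\label{s21}

Let $\ct$ be a compactly generated stable $\infty$-category with a $t$-structure. Let $\gf(\ct)$ be the category of colimit-preserving functors $\ct\to\Sp$. It is the ind-completion of $(\ct^\omega)^{op}$, where $\ct^\omega$ is the subcategory of compact objects.

We call $P\in\gf(\ct)$ {\it projective} if $\map(P,G)\ge0$ for every right $t$-exact $G\in\gf(\ct)$. Projective functors are closed under direct sums, retracts, extensions and the shift $[-1]$.

\begin{pr}\label{pproj}
Let $\rho:\ct\to\Sh(X)$ be a $t$-exact functor that preserves limits and colimits. For a convex $Q\subset X$ denote the functor $E\mapsto(\rho E)\br{Q}$ by $\br{Q}\in\gf(\ct)$. If $Q\subset X^{\ge p}$, then $\br{Q}[p]$ is projective.
\end{pr}
\begin{proof}
The left adjoint $\lambda$ of $\rho$ is right t-exact, so $\lambda\delta_y\ge0$. This object corepresents $\br{\overline y}[c(y)]$. By Yoneda's lemma, $\map(\br{\overline y}[c(y)],G)=G(\lambda\delta_y)\ge0$ for a right $t$-exact $G$. Thus $\br{\overline y}[c(y)]$ is projective.

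Now we use descending induction on $p$; for $p>\dim X$ there is nothing to prove. If $c(y)=p$, the triangle
$$\br{\overline y}[p]\to\br{\{y\}}[p]\to\br{\overline y\setminus y}[p+1]$$
shows that $\br{\{y\}}[p]$ is projective. By (\ref{egr}), a general $\br{Q}[p]$ is an extension of a direct sum of such functors by $\br{Q\cap X^{\ge p+1}}[p+1][-1]$.
\end{proof}

\subsection{Contractions and their truncations}\label{s22}

\begin{defi}\label{dfr}
1. A {\it frame} $\sigma$ on $X$ consists of open subsets $U'\subset U\subset X$, a closed $Z\subset U$, and a flat morphism $f:U\to V$ such that $c(z)\le c(f(z))+1$ for all $z\in Z$.

2. For $E\in\Sh(X,\cc)$ we define sheaves on $V$ by
$$\Phi_\sigma E(W)=E_Z(f^{-1}W),\qquad\Psi_\sigma E(W)=E(U'\cap f^{-1}W).$$
A {\it contraction} of $E$ along $\sigma$ is a null-homotopy of the natural map $\alpha_\sigma:\Phi_\sigma E\to\Psi_\sigma E$ in $\Sh(V,\cc)$.

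3. Let $S\subset X$ be pro-open. A set $\Sigma$ of frames is {\it $e$-sufficient} for $S$ if the following holds. For every open $U_0\supset S$ and every closed $Z_0\subset U_0$ lying in $X^{\ge e+1}$, there is a frame in $\Sigma$ with $S\subset U'$, $U\subset U_0$ and $Z_0\cap U\subset Z$.
\end{defi}

Flatness gives $c(u)\ge c(f(u))$ for all $u\in U$. If $Z_0$ does not meet $S$, one can always use a frame with $Z=\varnothing$; we will ignore this case below.

Fix a set $\Sigma$ of frames. Let $\ct_\Sigma$ be the $\infty$-category of sheaves $E\in\Sh(X)$ equipped with a contraction along each $\sigma\in\Sigma$. No compatibility between the contractions is required. Formally, $\ct_\Sigma$ is the pullback of
$$\Sh(X)\xrightarrow{(\alpha_\sigma)}\prod_\sigma\operatorname{Fun}(\Delta^1,\Sh(V_\sigma))\longleftarrow\prod_\sigma\Sh(V_\sigma)^{2},$$
where the second functor sends a pair of sheaves to the zero map between them. Both functors preserve limits and colimits. So $\ct_\Sigma$ is presentable and stable, and the forgetful functor $\rho:\ct_\Sigma\to\Sh(X)$ is conservative and preserves limits and colimits. It follows that the functors $E\mapsto\rho E(U)$ are corepresented by compact generators of $\ct_\Sigma$. The pullback description also gives
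\begin{equation}\label{emap}
\map(E,E')=\fib\Big(\map(\rho E,\rho E')\to\prod_\sigma\map(\Phi_\sigma\rho E,\Psi_\sigma\rho E')[-1]\Big).
\end{equation}

\begin{pr}\label{ptr}
There is a $t$-structure on $\ct_\Sigma$ for which $\rho$ is $t$-exact.
\end{pr}
\begin{proof}
Let $A,B\in\Sh(X)$ with $A\ge0$ and $B\le-1$. The costalk of $\Phi_\sigma A$ at $v\in V$ is $A\br{Z\cap f^{-1}(v)}$. All points of this set have codimension at most $c(v)+1$, so $\Phi_\sigma A\ge-1$ by (\ref{egr}). The costalk of $\Psi_\sigma B$ is $B\br{U'\cap f^{-1}(v)}$. All points of this set have codimension at least $c(v)$, so $\Psi_\sigma B\le-1$. Therefore
\begin{equation}\label{edisc}
\map(\Phi_\sigma A,\Psi_\sigma B)\le0.
\end{equation}
Together with (\ref{emap}) this gives $\map(E,E')\le-1$ whenever $\rho E\ge0$ and $\rho E'\le-1$. This is the orthogonality axiom.

Next let $E\in\ct_\Sigma$, and let $A\to\rho E\to B$ be the $t$-decomposition of $\rho E$. By (\ref{edisc}) the space of maps $\Phi_\sigma A\to\Psi_\sigma B$ is discrete. Hence the map of mapping spaces
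$$\operatorname{Map}(\Phi_\sigma A,\Psi_\sigma A)\to\operatorname{Map}(\Phi_\sigma A,\Psi_\sigma\rho E)$$
is an inclusion of connected components. The contraction of $E$ gives a path in the target from the image of $\alpha_\sigma$ to $0$. This path lifts to a path from $\alpha_\sigma$ to $0$ in the source. These lifts, for all $\sigma$, make $A$ an object of $\ct_\Sigma$ and $A\to E$ a morphism of $\ct_\Sigma$. Its cone lifts $B$, so we have a $t$-decomposition of $E$.
\end{proof}

The next lemma is the classical effacement argument.

\begin{lem}\label{leff}
Let $\Sigma$ be $e$-sufficient for $S$, let $E\in\ct_\Sigma$ and $p\ge e$. Then $F^{p+1}E\br{S}\to F^pE\br{S}$ is zero on homotopy groups. So $\pi_*F^pE\br{S}$ injects into $\pi_*\operatorname{gr}^pE\br{S}$.
\end{lem}
\begin{proof}
Any class comes from $E_{Z_0}(U_0)$ for some $U_0\supset S$ and $Z_0\subset X^{\ge p+1}$. Choose a frame as in Definition \ref{dfr}(3), and let $Y$ be the closure of $f(Z_0\cap U)$. Then $Y\subset V^{\ge p}$, hence $f^{-1}Y\subset X^{\ge p}$. So $E_{Z_0}(U_0)\to F^pE\br{S}$ factors through
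$$E\br{Z\cap f^{-1}Y}=(\Phi_\sigma E)\br{Y}\to(\Psi_\sigma E)\br{Y}=E\br{U'\cap f^{-1}Y},$$
which is null.
\end{proof}

\subsection{The splitting theorem}\label{s23}

\begin{theo}\label{tabs}
Let $\Sigma$ be $e$-sufficient for a pro-open $S\subset X$. Suppose that $E\in\Sh(X,\cc)$ admits a contraction along each $\sigma\in\Sigma$. Then the coniveau tower of $E\br{S}$ splits from step $e$.
\end{theo}
\begin{proof}
Let $p\ge e$, and consider the functors $F^p=\br{S\cap X^{\ge p}}\in\gf(\ct_\Sigma)$. By Propositions \ref{pproj} and \ref{ptr}, $F^{p+1}[p+1]$ is projective. The functor $\operatorname{gr}^p[p]$ is $t$-exact, so $F^p[p]$ is right $t$-exact by Lemma \ref{leff}. Hence
$$\map(F^{p+1},F^p)=\map(F^{p+1}[p+1],F^p[p])[1]\ge1.$$
Thus $F^{p+1}\to F^p$ is null in $\gf(\ct_\Sigma)$.

Now choose contractions of $E$. They make $C\mapsto\map(C,E(-))$ a limit-preserving functor $\cc^{op}\to\ct_\Sigma$. So for $M\in\ct_\Sigma^\omega$ the functor $C\mapsto\map(M,\map(C,E(-)))$ is represented by an object of $\cc$. This defines an exact functor $(\ct_\Sigma^\omega)^{op}\to\cc$. Its colimit-preserving extension $\gf(\ct_\Sigma)\to\cc$ sends $\br{U}$ to $E(U)$, naturally in the open set $U$. Therefore it sends the null map $F^{p+1}\to F^p$ to $F^{p+1}E\br{S}\to F^pE\br{S}$.
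\end{proof}

\section{Direct summand results}\label{s3}

In \S\ref{s31} we recall the class of theories to be considered. We then construct contractions for smooth schemes (\S\ref{s32}) and for power series rings (\S\ref{s33}).

\subsection{Deflatable theories}\label{s31}

Let $\mathcal{V}$ be a full subcategory of schemes over some base, closed under passing to open subschemes and under $\pp^1\times-$. Let $j:\af^1\to\pp^1$ be the inclusion, and let $\pi$ denote projections to the base.

\begin{defi}\label{ddefl}
1. A functor $E:\mathcal{V}^{op}\to\cc$ with $E(\varnothing)=0$ satisfies {\it Nisnevich} (resp. {\it formal}) {\it excision} if $E_Z(Y)\cong E_Z(Y')$ for every \'etale (resp. flat) $Y'\to Y$ in $\mathcal{V}$ that is an isomorphism over a closed subscheme $Z\subset Y$.

2. $E$ is a {\it deflatable theory} if it satisfies Nisnevich excision and the natural transformations $j^*$ and $\pi^*\infty^*$ from $E(\pp^1\times-)$ to $E(\af^1\times-)$ are homotopic.

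3. We put $\Omega_TE=\fib(\infty^*:E(\pp^1\times-)\to E)$. It is deflatable if $E$ is.
\end{defi}

Deflatability is the functorial form of the axioms in \S5 of \cite{chk}; we take the name from \cite{em}.

\begin{rema}\label{rex}
1. An $\af^1$-invariant functor with Nisnevich excision is deflatable, since $\pp^1$ is covered by two affine lines.

2. Let $E$ be a localizing invariant applied to perfect complexes, for example $K$-theory, $THH$, or the universal localizing invariant. The decomposition of $E(\pp^1\times-)$ given by $\mathcal{O}$ and $\mathcal{O}(-1)$ shows that $E$ is deflatable. It satisfies formal excision by Theorem 2.6.3 of \cite{tt}.

3. Let $E$ be as in part 1, defined on smooth varieties over a perfect field. Extend it by continuity to the regular schemes that are limits of such varieties along affine maps. By Popescu's theorem these include all affine regular schemes over this field. The extension satisfies formal excision. Indeed, by (\ref{egr}) it suffices to compare the costalks at each $z\in Z$. Homotopy purity \cite{mv} and a passage to the limit identify both with $(\Omega_T^{c(z)}E)(\kappa(z))$, using the same regular parameters on both sides.
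\end{rema}

\begin{lem}\label{lline}
Let $E$ be deflatable, $V\in\mathcal{V}$, and let $Z\subset\af^1_V$ be closed and finite over $V$. Then $E_{Z_W}(\af^1_W)\to E(\af^1_W)$ is null, naturally in the $V$-scheme $W\in\mathcal{V}$.
\end{lem}
\begin{proof}
$Z$ is closed in $\pp^1_V$, so the map is the composition $E_{Z_W}(\pp^1_W)\to E(\pp^1_W)\xrightarrow{j^*}E(\af^1_W)$. It remains to note that $j^*\simeq\pi^*\infty^*$ factors through $E(\pp^1_W\setminus Z_W)$.
\end{proof}

\subsection{Smooth schemes}\label{s32}

Let $B$ be the spectrum of a field or of a Dedekind domain, and let $e=\dim B$. We need the following two geometric facts.

\begin{pr}\label{pgeo}
1. Let $X$ be smooth and affine of pure relative dimension $d>0$ over $B$, let $Z\subset X^{\ge e+1}$ be closed, and let $x_1,\dots,x_m\in X$. Then there are an affine open $U\subset X$ containing all $x_i$, an affine open $V\subset\af^{d-1}_B$, and a smooth $B$-morphism $U\to V$ such that $Z\cap U$ is finite over $V$.

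2. Let $C$ be a smooth affine relative curve over a semi-local ring $A$. Let $Z\subset C$ be a closed subscheme, finite over $A$, and let $s\in Z(A)$. Then there are \'etale $A$-morphisms $C\leftarrow C'\xrightarrow{g}\af^1_A$, with $C'$ affine, such that $s$ lifts to $s'\in C'(A)$, the scheme $Z'=Z\times_CC'$ is finite over $A$, and $g$ maps $Z'$ isomorphically onto a closed subscheme $Z''$ with $g^{-1}(Z'')=Z'$.
\end{pr}
\begin{proof}
1. See Proposition 2.3 of \cite{cf}.

2. Apply Proposition 3.2 of \cite{ce}, with $Y=Y_0$ the image of $s$, and then Remark 3.4 and Proposition 3.5 of ibid.
\end{proof}

On henselizations we define $E$ by continuity, that is, as the colimit over \'etale neighbourhoods.

\begin{theo}\label{tsm}
Let $E:\Sm_B^{op}\to\cc$ be deflatable, and let $X\in\Sm_B$ be affine. Let $S$ be the semi-localization of $X$ at finitely many points, or the henselization or the strict henselization of $X$ at a point. Then the coniveau tower of $E\br{S}$ splits from step $e$.

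In particular, over any field the tower splits and the Cousin complex of $S$ is contractible.
\end{theo}
\begin{proof}
We may assume $X$ connected, of relative dimension $d>0$; if $d=0$, then $X^{\ge e+1}$ is empty. By Theorem \ref{tabs} it suffices to produce enough frames with contractions.

Let $S$ be a semi-localization, and let $U_0,Z_0$ be as in Definition \ref{dfr}(3). We may assume $U_0$ affine. Proposition \ref{pgeo}(1) gives $S\subset U\subset U_0$ and a smooth relative curve $f:U\to V$ such that $Z=Z_0\cap U$ is finite over $V$. Apply Proposition \ref{pgeo}(2) to the curve $U\times_VS$ over $S$, its diagonal section $s$, and the subscheme $(Z\times_VS)\cup s(S)$. The resulting data spread out from $S$ to an open $U'\subset U$; we keep the notation $C',s',g,Z',Z''$ for them.

For a smooth $V$-scheme $W$ the natural map $E_Z(U_W)\to E(U'_W)$ is now the composition
\begin{equation}\label{ecomp}
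E_Z(U_W)\to E_{Z'}(C'_W)\cong E_{Z''}(\af^1\times U'_W)\to E(\af^1\times U'_W)\xrightarrow{(gs')^*}E(U'_W).
\end{equation}
It is null, naturally in $W$, by Lemma \ref{lline}. Taking $W$ open in $V$ we get a contraction along the frame $(U',U,Z,f)$.

Now let $S$ be the (strict) henselization at $x$. We apply Theorem \ref{tabs} to the scheme $S$ itself. A non-empty closed subset of $S^{\ge e+1}$ lies in the preimage $\tilde Z$ of a closed subset of $X^{\ge e+1}$. For the latter subset and the point $x$, construct $(U',U,Z,f)$ as above. Let $\tilde V$ be the (strict) henselization of $V$ at $f(x)$. Then $(S,S,\tilde Z,S\to\tilde V)$ is a frame.

The scheme $S$ is the henselization of $U_{\tilde V}$ at a closed point of $Z_{\tilde V}$. Since $Z_{\tilde V}$ is finite over a henselian scheme, $\tilde Z$ maps isomorphically onto one of its connected components. So $E_{\tilde Z}(S_W)\cong E_{\tilde Z}(U_W)$ for open $W\subset\tilde V$, by Nisnevich excision. Hence $E_{\tilde Z}(S_W)\to E(S_W)$ factors naturally through $E_Z(U_W)\to E(U'_W)$. The last map is naturally null by (\ref{ecomp}) and continuity.
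\end{proof}

\begin{coro}\label{cds}
Let $E$ be a deflatable theory on $\Sm_k$.

1. If $S$ is as in the theorem and $S_0\subset S$ is dense and pro-open, then $E\br{S}$ is a direct summand of $E\br{S_0}$.

2. Let $K$ be the function field of a connected $X\in\Sm_k$. Let $x\in X$ be a point of codimension one whose residue field $\kappa$ is separable over $k$. Then $(\Omega_TE)(\kappa)[1]$ is a direct summand of $E(K)$.
\end{coro}
\begin{proof}
1. The split injection $E\br{S}\to\operatorname{gr}^0E\br{S}$ factors through $E\br{S_0}$.

2. By the theorem $E_x[1]$ is a direct summand of $E(K)$. Near $x$ the pair $(X,\overline x)$ is smooth, so Nisnevich excision gives $E_x\cong E_{\{0\}}(\pp^1_\kappa)$. Consider the triangle
$$E_{\{0\}}(\pp^1_\kappa)\to(\Omega_TE)(\kappa)\to\operatorname{Cone}\big(\pi^*:E(\kappa)\to E(\pp^1_\kappa\setminus0)\big).$$
By deflatability and the symmetry $t\mapsto1/t$, the restriction to $\pp^1\setminus0$ factors through $\pi^*$. So the second arrow is zero, and $(\Omega_TE)(\kappa)$ is a direct summand of $E_x$.
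\end{proof}

\subsection{Power series rings}\label{s33}

Let $\Lambda$ be a complete local ring of dimension $e$, and let $R=\Lambda[[x_1,\dots,x_n]]$. Let $\mathcal{V}$ be a category of $\Lambda$-schemes as in \S\ref{s31} that contains $\spe\Lambda[[x_1,\dots,x_m]]$ for all $m\le n$.

\begin{theo}\label{tpow}
Let $E:\mathcal{V}^{op}\to\cc$ be deflatable and satisfy formal excision.

1. The coniveau tower of $E(\spe R)$ splits from step $e$.

2. If $\Lambda$ is a field, then the coniveau tower of $E\br{S}$ splits for every semi-localization $S$ of $\spe R$.
\end{theo}
\begin{proof}
Put $X=\spe R$ and $V=\spe\Lambda[[x_1,\dots,x_{n-1}]]$. We may assume $n>0$.

1. As in \S7 of \cite{qu}, we use Weierstrass preparation. Let $Z_0\subset X^{\ge e+1}$ be closed. The prime $\gm_\Lambda R$ has height $e$, so some $g\notin\gm_\Lambda R$ vanishes on $Z_0$. After a change of variables $g$ is regular in $x_n$, hence is a unit times a distinguished polynomial $P$ in $x_n$. The morphism $X\to\af^1_V$ is flat and is an isomorphism over $Z=\{P=0\}$, which is finite over $V$. For $z\in Z$ with image $v\in V$ we have $c(z)\le\dim\mathcal{O}_{Z,z}+1\le c(v)+1$. So $(X,X,Z,X\to V)$ is a frame. Formal excision and Lemma \ref{lline} give a contraction along it, and Theorem \ref{tabs} applies.

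2. Let $S$ be given by primes $\mathfrak{p}_1,\dots,\mathfrak{p}_m$. By part 1 we may assume that none of them is the maximal ideal $\gm$. Let $U_0,Z_0$ be as in Definition \ref{dfr}(3), with $Z_0$ meeting $S$. We may assume $U_0=\{h\ne0\}$, where $h\in\gm$ lies in no $\mathfrak{p}_i$. Since $R$ is factorial, some non-zero $g$ coprime to $h$ vanishes on $Z_0$. Choose coordinates in which $g$ is regular in $x_n$. The set $Y=\{g=h=0\}$ is finite over $V$ and has dimension at most $n-2$. So a non-zero series $q(x_1,\dots,x_{n-1})$ vanishes on $Y$.

Put $x'_r=x_r+h^{N_r}$ for $r<n$. If all $N_r$ are large, then $x'_1,\dots,x'_{n-1},x_n$ are coordinates in which $g$ is still regular in $x_n$. The element $q(x')$ is congruent to $q(x)$ modulo $h$, so it vanishes on $Y$.

We claim that $q(x')$ lies in no $\mathfrak{p}_i$ if $0\ll N_1\ll\dots\ll N_{n-1}$. Let $A$ be a complete local domain, $0\ne h\in\gm_A$, and $0\ne Q\in A[[T]]$. Write $Q=T^a(b+TQ_1)$ with $0\ne b\in A$. By Krull's intersection theorem $b\notin h^NA$ for large $N$, so $Q(h^N)\ne0$. Now apply this, one variable at a time, to the non-zero series $q(x+T)\in(R/\mathfrak{p}_i)[[T_1,\dots,T_{n-1}]]$. This proves the claim.

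Let $U=\{h\,q(x')\ne0\}$; then $S\subset U\subset U_0$. Project $U$ to $V'=\{q\ne0\}\subset V$ by means of $x'$. Since $q(x')$ vanishes on $Y$, the subscheme $Z=\{g=0\}\cap U$ is the whole preimage of $V'$ in $\{g=0\}$. So it is finite over $V'$, and we obtain a contraction along $(U,U,Z,U\to V')$ as in part 1.
\end{proof}

\begin{rema}
1. By Cohen's structure theorem and Remark \ref{rex}(2), the Gersten complex in $K$-theory is split exact for every complete regular local ring containing a field, and for every semi-localization of such a ring.

2. The bound $e$ in Theorems \ref{tsm} and \ref{tpow} cannot be lowered. For a local base take for $E(Y)$ the $K$-theory of the closed fibre of $Y$, and let $S$ meet this fibre. Then all the maps $F^e\to\dots\to F^0$ are isomorphisms of non-zero objects. We do not decide whether these first steps vanish for particular theories, such as $K$-theory itself.
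\end{rema}

\section{The Gersten weight structure for motivic spectra}\label{s4}

In \S\ref{s41} we study truncations of deflatable theories. In \S\ref{s42} we deduce that $\MS_k$ has a homotopy $t$-structure, and in \S\ref{s43} we construct the weight structure.

\subsection{Truncations of deflatable theories}\label{s41}

Let $\cs$ be the category of Nisnevich sheaves of spectra on $\Sm_k$. We write $\tau$ for the truncations in the {\it standard} $t$-structure on Zariski sheaves on $\Sm_k$. A sheaf satisfies {\it elementary blow-up excision} if it sends the square of the blow-up of $\af^r\times X$ along $0\times X$ to a cartesian square, for all $r$ and $X$.

\begin{pr}\label{pdefl}
Let $E\in\cs$ be deflatable, and let $n\in\z$.

1. On each $X\in\Sm_k$ the triangle $\tau_{\ge n}E\to E\to\tau_{\le n-1}E$ is also the truncation triangle for the Cousin $t$-structure.

2. $\tau_{\ge n}E$ belongs to $\cs$.

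3. $\Omega_T\tau_{\ge n+1}E\cong\tau_{\ge n}\Omega_TE$, compatibly with the maps to $\Omega_TE$.

4. If $E$ satisfies elementary blow-up excision, then so does $\tau_{\ge n}E$.
\end{pr}
\begin{proof}
1. We may assume $X$ affine and connected, with generic point $\eta$. Let $A\to E|_X\to A'$ be the Cousin truncation triangle with $A\ge n$ and $A'\le n-1$. By (\ref{egr}) we have $A'(U)\le n-1$ for all $U$. The proof of Theorem \ref{tsm} gives contractions of $E|_X$ along a set of frames that is $0$-sufficient for every local scheme of $X$. By Proposition \ref{ptr}, $A$ inherits them. By Lemma \ref{leff} the homotopy groups of each stalk of $A$ inject into those of $A_\eta$, and $A_\eta\ge n$. So our triangle is also the standard one.

2. By (\ref{egr}), excision can be checked on costalks. By part 1 we have $(\tau_{\ge n}E)_x=\tau_{\ge n-c(x)}(E_x)$, and \'etale morphisms preserve $c$.

3. After a shift it suffices to consider $H=\tau_{\ge1}E$ and $G=\tau_{\le0}E$, here and in part 4. Fix $x\in X$ and put $c=c(x)$. For $Y\in\Sm_k$ let $Y_x$ be the fibre of $Y\times X$ over $x$. The costalk of $E(Y\times-)$ at $x$ is $E\br{Y_x}$. Part 1 and (\ref{egr}) give
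\begin{equation}\label{ebd}
H\br{Y_x}\ge1-c-\dim Y,\qquad G\br{Q}\le-c-r
\end{equation}
for any closed $Q\subset Y_x$ of codimension at least $r$. In particular $(\Omega_TH)_x\ge-c$, since it is a retract of $H\br{\pp^1_x}$.

Let $\xi$ be the generic point of $\pp^1_x$, and let $z$ run through its closed points. The group $\pi_{-c}G\br{\pp^1_x}$ is the kernel of $\pi_{-c}E_\xi\to\bigoplus_z\pi_{-c-1}E_z$, that is, the image of $\pi_{-c}E\br{\pp^1_x}\to\pi_{-c}E_\xi$. The latter map factors through $j^*\simeq\pi^*\infty^*$. Hence the split injection $\pi^*:G_x\to G\br{\pp^1_x}$ is surjective on $\pi_{-c}$, and so
\begin{equation}\label{eom}
(\Omega_TG)_x\le-c-1.
\end{equation}
Thus $\Omega_TH\to\Omega_TE\to\Omega_TG$ is a Cousin truncation triangle. It remains to apply part 1 to $\Omega_TE$.

4. The case $r=1$ is trivial. Let $r=2$, let $N\to\af^2$ be the blow-up of the origin, and let $D\cong\pp^1$ be its exceptional curve. For a sheaf $F$ put
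$$\Delta'F=\fib(F(\af^2\times-)\to F(N\times-)),\qquad\Delta''F=\fib(F\to F(D\times-)),$$
and $\Delta F=\fib(\Delta'F\to\Delta''F)$. Since $\Delta E=0$, we have $\Delta G\cong\Delta H[1]$.

By (\ref{ebd}) we have $(\Delta'H)_x\ge-c-2$ and $(\Delta''H)_x\ge-c-1$. So $(\Delta H[1])_x\ge-c-1$. On the other hand, $N\setminus D=\af^2\setminus0$, so $(\Delta'G)_x=\fib(G\br{0_x}\to G\br{D_x})$, the supports being taken in $\af^2\times X$ and in $N\times X$. This is $\le-c-2$ by (\ref{ebd}). Also $(\Delta''G)_x=(\Omega_TG)_x[-1]\le-c-2$ by (\ref{eom}). So $(\Delta G)_x\le-c-2$. The two bounds force $\Delta G=\Delta H=0$.

For $r\ge3$ we use induction. By part 2 and the proof of Proposition 2.2 of \cite{ahi}, $H$ satisfies excision for blow-ups of all smooth pairs of codimension $2$ or $r-1$. Let $L\subset\af^r$ be a line through $0$. Let $N_1$ and $N_2$ be the blow-ups of $0$ and of $L$, with exceptional divisors $D_1$ and $D_2$. Let $L'\subset N_1$ be the strict transform of $L$, let $o=L'\cap D_1$, and let $C\subset D_2$ be the fibre over $0$. It has codimension $2$ in $N_2$. The blow-up of $N_1$ along $L'$ coincides with the blow-up of $N_2$ along $C$; call it $N$. Let $D'_1,D'_2\subset N$ be the strict transforms of $D_1,D_2$, and let $C'=D'_1\cap D'_2$. We have a morphism from the first to the second of the following squares of pointed presheaves:
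$$\begin{CD}D'_2/C'@>>>N/D'_1\\@VVV@VVV\\L'/o@>>>N_1/D_1\end{CD}\qquad\qquad\begin{CD}D_2/C@>>>N_2/C\\@VVV@VVV\\L/0@>>>\af^r/0\end{CD}$$
The functor $H(-\times X)$ makes both squares cartesian, by excision for the pairs $(N_1,L')$, $(D_1,o)$ and $(\af^r,L)$ of codimension $r-1$. Our morphism is an isomorphism on the left columns. On the upper right corners it is inverted by $H(-\times X)$, by excision for $(N_2,C)$. Hence $N_1/D_1\to\af^r/0$ is inverted as well.
\end{proof}

\subsection{The homotopy $t$-structure}\label{s42}

Let $T=(\pp^1,\infty)$. We denote by $\MS_k$ the Nisnevich-local version of the category of \cite{ahi}. It is obtained from $\cs$ by imposing elementary blow-up excision and inverting $T$.

By \S1 of \cite{ai} it can be described as follows. The sequence $(1,T,T^{\otimes2},\dots)$ is a commutative algebra in symmetric sequences in $\cs$; let $\mathcal{L}$ be its category of modules. Then $\MS_k\subset\mathcal{L}$ is the full subcategory of those $(E_n)_{n\ge0}$ for which all $E_n$ satisfy elementary blow-up excision and all the structure maps $E_n\to\Omega_TE_{n+1}$ are equivalences. We put $E_{-n}=\Omega_T^nE_0$ for $n>0$.

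The functors $E\mapsto E_n(X)$ preserve limits and colimits. So the objects $M(X)\{n\}=\Sigma^\infty X_+\otimes T^{\otimes n}[-n]$, for $n\in\z$, are compact generators.

The $\pp$-homotopy invariance theorem (Theorem 1.4 of \cite{ahi}) says that any section of a vector bundle is homotopic in $\MS_k$ to the zero section, as a map to the projective completion of the bundle. So $j:\af^1\to\pp^1$ is homotopic to the constant map $0$. In particular the points $0$ and $1$ of $\pp^1$ are homotopic, and by symmetry so are $1$ and $\infty$. Hence all $E_n$ are deflatable for $E\in\MS_k$.

\begin{theo}\label{thom}
1. There is a $t$-structure on $\MS_k$ such that all the functors $\MS_k\to\Sh(X)$, $E\mapsto E_n[-n]|_X$, are $t$-exact, both for the standard and for the Cousin $t$-structure.

2. All $M(X)\{m\}$ are $\ge0$. That is, the homotopy sheaves $\pi_i$ of $(M(X)\{m\})_n$ vanish for $i<n$.
\end{theo}
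\begin{proof}
1. Let $t'$ be the $t$-structure on $\cs$ whose non-negative part is generated by the objects $X_+\otimes T^{\otimes m}[-m]$ with $m\ge0$. Let $F$ be deflatable. Then $\tau_{\ge0}F$ is $t'$-non-negative. By Proposition \ref{pdefl}(3) the sections of $\Omega_T^m\tau_{\le-1}F$ are $\le-1-m$, so $\tau_{\le-1}F$ is $\le-1$ for $t'$. Thus the $t'$-truncations of $F$ are its standard truncations.

Give symmetric sequences the $t$-structure in which $(E_n)\ge0$ means that $E_n\ge n$ with respect to $t'$ for all $n$. The non-negative part of $t'$ is closed under tensor products and contains $1$ and $T[-1]$. So non-negative symmetric sequences are closed under tensor products, and our algebra is non-negative. Therefore $\mathcal{L}$ has a $t$-structure for which the forgetful functor is $t$-exact.

For $E\in\MS_k$ the non-negative truncation of $E$ in $\mathcal{L}$ thus has components $\tau_{\ge n}E_n$. By parts 3 and 4 of Proposition \ref{pdefl} it lies in $\MS_k$. So the $t$-structure restricts to $\MS_k$. The $t$-exactness assertions follow from parts 1 and 3 of that proposition.

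2. If $E\le-1$, then $\map(M(X)\{m\},E)=E_{-m}(X)[m]\le-1$.
\end{proof}

\subsection{The weight structure; coniveau spectral sequences}\label{s43}

Let $\gd$ be the homotopy category of $\gf(\MS_k)^{op}$, that is, of pro-objects of $\MS_k^\omega$. It has products, so it is idempotent complete. For a pro-open $S\subset X\in\Sm_k$ let $M(S)\{n\}\in\gd$ be the functor $E\mapsto E_{-n}\br{S}[n]$. Let $\mathcal{H}$ be the class of functors that are both projective and right $t$-exact, and let $\gd_s\subset\gd$ be the thick subcategory it generates.

We use three results of \cite{b10}. First, let $\mathcal{H}$ be a class closed under finite sums and retracts, with no non-zero morphisms of positive degree between its objects. Then $\mathcal{H}$ is the heart of a unique bounded weight structure on the thick subcategory it generates (Theorem 2.2.1(18)). Second, a bounded Postnikov tower whose factors lie in the heart is a weight Postnikov tower (Theorem 2.2.1(14)). Third, a cohomological functor applied to a weight Postnikov tower of $M$ gives a spectral sequence that is functorial in $M$ from $E_2$ on (Theorem 2.4.2).

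\begin{theo}\label{tger}
1. $\mathcal{H}$ is the heart of a bounded weight structure on $\gd_s$.

2. $\gd_s$ contains $\MS_k^\omega$ and all $M(S)\{n\}$. The coniveau tower of $S$ gives a weight Postnikov tower for $M(S)\{n\}$.

3. If $S$ is a semi-localization of a smooth affine variety, then $M(S)\{n\}$ lies in $\mathcal{H}$. It is a direct summand of $M(S_0)\{n\}$ for any dense pro-open $S_0\subset S$.

4. Let $H$ be a cohomological functor from $\MS_k^\omega$ to an abelian category satisfying AB5. From $E_2$ on, the coniveau spectral sequences for the $H$-cohomology of smooth varieties are functorial with respect to all morphisms of $\MS_k$. They extend functorially to convergent spectral sequences for all objects of $\MS_k^\omega$.
\end{theo}
\begin{proof}
1. $\mathcal{H}$ is closed under sums and retracts. For $P,Q\in\mathcal{H}$ and $i>0$ we have $\gd(Q,P[i])=\pi_{-i}\map_{\gf}(P,Q)=0$.

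2. By Theorem \ref{thom}, Proposition \ref{pproj} applies to $\rho:E\mapsto E_{-n}[n]|_X$. So each $\br{\{x\}}[c(x)]$ is projective and $t$-exact, and direct sums of these functors lie in $\mathcal{H}$. By (\ref{egr}) such sums are exactly the factors of the Postnikov tower formed by the objects $M(S\setminus X^{\ge p})\{n\}$. Lastly, the $M(X)\{n\}$ generate $\MS_k^\omega$ as a thick subcategory.

3. Apply Corollary \ref{cds}(1) to the deflatable theory $X\mapsto\map(M(X)\{n\},-)$ with values in $\cc=\gf(\MS_k)$. Taking for $S_0$ the set of generic points, we get $M(S)\{n\}\in\mathcal{H}$.

4. By Proposition 1.2.1 of \cite{b10}, $H$ extends to a cohomological functor on $\gd$ that sends a pro-object to the corresponding direct limit. Applied to the tower of part 2, it gives the usual coniveau exact couple. So the coniveau spectral sequence is a weight spectral sequence. Convergence holds since the weight structure is bounded.
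\end{proof}

\section{Supplements: regular rings for which the splitting fails}\label{s5}

In \S\ref{s51} we show that smoothness cannot be weakened to regularity, even for algebraic surfaces. In \S\ref{s52} we consider discrete valuation rings. In all these examples $K_2(R)\to K_2(\operatorname{Frac}R)$ is injective by \cite{pa03}.

\subsection{A regular surface}\label{s51}

Let $k$ have characteristic $p>0$, and let $l\ne p$ be a prime. Suppose that $a\in k\setminus k^p$ is an $l^n$-th power for all $n$. For example, one can take $k=\ff_p((t))$ and $a=1+t$, or any imperfect separably closed $k$. Let $R$ be the localization of
$$k[x,y,z]/(xy-z^p+a)$$
at the maximal ideal $\gm=(x,y)$. It is regular of dimension $2$. Its residue field is $k'=k(a^{1/p})$, and its fraction field is $K=k(x,z)$.

\begin{theo}\label{tsurf}
The image of $K_2(R)$ is not a direct summand of $K_2(K)$.
\end{theo}
\begin{proof}
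We have $R/x=k'[y]_{(y)}$. Since $z^p=a$ in $k'$ and $p\ne l$, the element $z\in k'$ is an $l^n$-th power for every $n$. Choose $w\in R^*$ with $w^{l^n}\equiv z$ modulo $x$. The symbol $\{zw^{-l^n},x\}\in K_2(R[1/x])$ has trivial boundary in $K_1(R/x)$, so it comes from $K_2(R)$. Hence the class of $\{z,x\}$ in $K_2(K)/K_2(R)$ is divisible by every $l^n$.

Suppose that $K_2(R)$ is a direct summand. Then this class lifts to an element $\xi\in K_2(K)$ divisible by every $l^n$. We will get a contradiction from the homomorphism $\dlog:K_2(K)\to\Omega^2_{K/k}$.

First we show that $\dlog\xi=0$. Regard $K$ as the function field of $\pp^2_k$. Let $O$ be the local ring of a point of codimension one, with uniformizer $\varpi$ and residue field $\kappa$. Write $\xi$ as the sum of $\{u,\varpi\}$, where $u\in O^*$, and of symbols of units. The tame symbol of $\xi$ is $\overline u^{\pm1}$, so $\overline u$ is an $l^n$-th power in $\kappa$ for all $n$. Thus $\overline u$ is algebraic over $k$. Consider the exact sequence
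$$\kappa\cdot d\varpi\to\Omega^1_{O/k}\otimes\kappa\to\Omega^1_{\kappa/k}\to0,$$
whose middle term has dimension $2$. If $d\varpi$ is non-zero in the middle term, then $\dim\Omega^1_{\kappa/k}=1$. In this case $\kappa/k$ is separable, so $d\overline u=0$, and $du$ is a multiple of $d\varpi$ modulo $\varpi$. So $du\wedge d\varpi\in\varpi\Omega^2_{O/k}$, and this is also true if $d\varpi$ is zero in the middle term. Therefore $\dlog\xi$ has no poles on $\pp^2_k$. Since $H^0(\pp^2_k,\Omega^2)=0$, it vanishes.

$K_2$ of a local ring is generated by symbols \cite{ds}. So $\dlog\{z,x\}$ must lie in the image of $\Omega^2_{R/k}$. Put $\omega=dz\wedge dx/x\ne0$. As $x\,dy+y\,dx=0$, in $\Omega^2_{K/k}$ we have
$$dz\wedge dx=x\omega,\qquad dz\wedge dy=-y\omega,\qquad dx\wedge dy=0.$$
So the image of $\Omega^2_{R/k}$ is $\gm\omega$. But $\dlog\{z,x\}=z^{-1}\omega$, and $z$ is a unit of $R$.
\end{proof}

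\subsection{Discrete valuation rings}\label{s52}

For a discrete valuation ring $R$ with fraction field $K$ and residue field $\kappa$, the tame symbol $\partial$ identifies $K_2(K)/K_2(R)$ with $\kappa^*$. So the question is whether $\partial$ has a section.

\begin{theo}\label{tdvr}
1. There is a discrete valuation of $K=\q(x,y)$, trivial on $\q$, such that $\kappa^*$ is not isomorphic to any subgroup of $K_2(K)$.

2. For every prime $p$ there is an excellent henselian discrete valuation ring of characteristic $p$ for which $\partial$ has no section.
\end{theo}
\begin{proof}
1. Let $a_0,a_1,\dots$ generate $\overline{\q}$. Put $y=\sum a_ix^i$, and give $K=\q(x,y)\subset\overline{\q}((x))$ the $x$-adic valuation. By Hensel's lemma the closure of $K$ is $\kappa((x))$. It contains $y$, so $\kappa=\overline{\q}$. In particular $y$ is transcendental over $\q(x)$.

By Milnor's split exact sequence (Theorem 2.3 of \cite{mi}), $K_2(K)$ is a direct sum of $K_2(\q)$ and of multiplicative groups of finitely generated fields. Each of these is a direct sum of cyclic groups; for $K_2(\q)$ this is Tate's computation. So $K_2(K)$ has no non-zero divisible subgroups, whereas $\overline{\q}^*$ is divisible.

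2. Let $\kappa_0=\ff_p((z))$, and let $\varpi$ and $g_a$ (for $a\in\kappa_0$) be independent variables over $\kappa_0$. Put $t_a=a+\varpi g_a$ and
$$K_0=\ff_p(\varpi,t_a:a\in\kappa_0)\subset\kappa_0(g_a:a\in\kappa_0)((\varpi)).$$
Let $R$ be the henselization of the $\varpi$-adic valuation ring of $K_0$. Its residue field $\kappa$ contains $\kappa_0$. The Laurent series field above is separable over $\kappa_0(g_a)(\varpi)=\kappa_0(\varpi,t_a)$, which is separable over $K_0$. So the completion of $K_0$ is separable over $K_0$, and $R$ is excellent.

Suppose that $s$ is a section of $\partial$. Choose $\lambda\in\z_p\setminus\q$ and integers $\lambda_n\equiv\lambda$ modulo $p^n$. Put $u=1+z$ and $u'=u^\lambda\in\kappa_0$. Then $s(u')-\lambda_ns(u)\in p^nK_2(K)$ for all $n$. The elements $s(u),s(u')$ come from some $\xi,\xi'\in K_2(L)$, where $L\subset K$ is a finite separable extension of a field $\ff_p(\varpi,t_{a_1},\dots,t_{a_m})$. The extension $K/L$ is separable. The residue field $\kappa_L$ is finitely generated, being finite over a subfield of $\ff_p(a_1,\dots,a_m,g_{a_1},\dots,g_{a_m})$.

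For any field $F$ of characteristic $p$ the map $\dlog:K_2(F)/p\to\Omega^2_F$ is injective (Theorem 2.1 of \cite{bk}), and $K_2(F)$ has no $p$-torsion \cite{iz}. As $K/L$ is separable, the first fact shows that $K_2(L)/p\to K_2(K)/p$ is injective. By the second fact and induction, the same holds modulo $p^n$. So $\xi'-\lambda_n\xi\in p^nK_2(L)$.

Taking tame symbols, we see that $u,u'\in\kappa_L$ and that $u'u^{-\lambda_n}$ is a $p^n$-th power in $\kappa_L$. Since $u$ is transcendental over $\ff_p$, there is a valuation $v:\kappa_L^*\to\z$ with $v(u)\ne0$. We get $v(u')=\lambda v(u)$ in $\z_p$, which contradicts $\lambda\notin\q$.
\end{proof}

\begin{rema}
Part 1 also shows that the retract statement for residue fields in Corollary 4.2.2(2) of \cite{b10} does not extend from geometric valuations to all discrete valuations of a function field.
\end{rema}

\end{document}
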